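\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hyprank}{\operatorname{rank}_h}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\uasdim}{\overline{\operatorname{asdim}}_{\operatorname{poly}(d)}}
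\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fl}{\operatorname{flux}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}

\begin{document}

\title{Hyperbolic rank, subexponential corank\\ and asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo and Schroeder proved that $\hyprank X\le\corank X$ for a large class of metric spaces $X$. For the same class we prove
$$\hyprank(X\times B)\le\corank X+\asdim B-1,$$
where $B$ is any metric space of positive asymptotic dimension. Their theorem is the case $B=\R$. The new bound is sharp for products of symmetric spaces and thick Euclidean buildings, and so determines their hyperbolic rank. Under uniform growth assumptions it extends from quasi-isometric embeddings to coarse embeddings and regular maps. As applications we prove two conjectures of Hume, Mackay and Tessera. In particular, there is no regular map from $\hyp^2$ to the product of the 3-regular tree and a space of uniformly subexponential growth.
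\end{abstract}

\section{Introduction}

The {\it hyperbolic rank} of a metric space $X$, which goes back to Gromov \cite{Gr}, is
$$\hyprank X=\sup_Y\dim\di Y,$$
where $Y$ ranges over the proper geodesic Gromov hyperbolic spaces that embed quasi-isometrically into $X$. In \cite{BS1} only $\CAT(-1)$ spaces $Y$ are allowed. Our results hold with either convention.

Buyalo and Schroeder \cite{BS1} introduced the {\it subexponential corank}, $\corank X$. It is roughly the least dimension of a space onto which $X$ can be mapped continuously with fibers of subexponential growth (see sect.~\ref{Sect:cone}). They proved that
\begin{equation}\label{eq:BS}
\hyprank X\le\corank X
\end{equation}
whenever $X$ is quasi-isometric to a {\it QPC space}, that is, a space into which every quasi-isometric embedding is at bounded distance from a continuous map. Locally compact Hadamard spaces are QPC. For a symmetric space $S$ of noncompact type both sides of \eqref{eq:BS} are equal to
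$$c(S)=\dim S-\rank S.$$

For the 3-regular tree $T_3$ the two sides are $0$ and $1$. To treat products of trees and Euclidean spaces, the same authors introduced the hyperbolic dimension \cite{BS2}, and observed that each of their two invariants fails in the range where the other one works. More recently Hume, Mackay and Tessera \cite{HMT} bounded $\hyprank$ by an asymptotic dimension modulo sets of subexponential growth. That bound also loses one for trees. For a mixed product $S\times T_3^r$ these results leave two possible values of the hyperbolic rank, $c(S)+r-1$ and $c(S)+r$. Our main result removes this loss.

\begin{Thm}\label{Thm:main}
Let $X$ be quasi-isometric to a QPC space, let $B$ be any metric space with $\asdim B\ge1$, and let $W$ have subexponential growth. Then
$$\hyprank(X\times B\times W)\le\corank X+\asdim B-1.$$
\end{Thm}

Taking $B=\R$ gives \eqref{eq:BS}. Taking for $B$ a tree of arbitrary valence shows that one tree factor can be added to $X$ without changing the bound. Taking $X=\R^d$ and for $B$ a product of trees gives the nonembedding result of \cite{BS2} for products of trees.

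Below, a {\it building} means a thick Euclidean building with cocompact affine Weyl group, for example $T_3^r$ or a Bruhat--Tits building. A {\it symmetric space} is either of noncompact type or a point.

\begin{Cor}\label{Cor:value}
Let $S$ be a symmetric space, $B$ a building of rank $r\ge1$, and $W$ a space of subexponential growth. Then
$$\hyprank(S\times B\times W)=\dim S-\rank S+r-1.$$
\end{Cor}

The bound persists for a much larger class of maps. A coarsely Lipschitz map is {\it regular} if for every $r$ there is $\kappa$ such that the preimage of each set of diameter $\le r$ is a union of at most $\kappa$ sets of diameter $\le\kappa$. This class contains all coarse embeddings of geodesic spaces. For targets of bounded geometry it contains the regular maps of \cite{BST,HMT}.

\begin{Thm}\label{Thm:regular}
Let $X$ be a QPC space with a uniformly subexponential partition of rank $\le k$. Let $B$ have at most exponential growth and $\asdim B\le m$, where $m\ge1$. Let $W$ have uniformly subexponential growth. If a proper geodesic hyperbolic space $Y$ admits a regular map to $X\times B\times W$, then
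$$\dim\di Y\le k+m-1.$$
\end{Thm}

\begin{Rem}
Theorem~\ref{Thm:main} uses growth at one base point, as in \cite{BS1}, and needs no growth assumption on $B$. Theorem~\ref{Thm:regular} uses growth bounds that are uniform in the base point, as in \cite{HMT}. We do not claim that these additional assumptions can be dropped. Every connected graph of bounded degree has at most exponential growth.
\end{Rem}

\begin{Cor}\label{Cor:regular}
Let $W$ have uniformly subexponential growth.

(1) Let $s\ge0$, $n_1,\dots,n_s\ge2$ and $r\ge1$. There is a regular map
$$\hyp^n\to\hyp^{n_1}\times\dots\times\hyp^{n_s}\times T_3^r\times W$$
if and only if $n\le r+\sum_i(n_i-1)$. In that case there is even a quasi-isometric embedding.

(2) Let $S$, $S'$ be symmetric spaces and $B$, $B'$ buildings of ranks $r,r'\ge0$, with $B'$ quasi-isometric to a graph of bounded degree. If there is a regular map $S\times B\to S'\times B'\times W$, then
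$$c(S)+r\le c(S')+r',$$
and the inequality is strict if $r=0<r'$.
\end{Cor}

By (1), there is no regular map $\hyp^2\to T_3\times W$. This was conjectured in \cite{HMT}, where it is proved for $W$ of polynomial growth, and for quasi-isometric embeddings. By (1) again, there is no regular map $\hyp^d\to\hyp^{d-j}\times T_3^j$ for $1\le j<d$, which was left open in \cite{HMT}. The weak inequality in (2) is proved in \cite{HMT} when $S'$ is a product of real hyperbolic spaces and $B$, $B'$ are products of trees.

Our method also settles the conjecture of \cite{HMT} on the uniform asymptotic dimension modulo polynomial growth of degree $d$, denoted $\uasdim$. That paper proves the case of $\hyp^2$. The definition is recalled in sect.~\ref{Sect:regular}.

\begin{Thm}\label{Thm:poly}
Let $Y$ be a connected hyperbolic graph of bounded degree with $\dim\di Y\ge1$. Then $\uasdim Y\ge\dim\di Y+1$ for every $d$. In particular, $\uasdim S=\asdim S$ for every rank one symmetric space $S$ of noncompact type.
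\end{Thm}

We end the Introduction with an informal account of two special cases. Suppose first that $(f,\be):\hyp^3\to\hyp^2\times T_3$ is a continuous quasi-isometric embedding. Let $g:\hyp^3\to\R$ be $f$ followed by the projection onto a horocycle. The argument of \cite{BS1} restricts $(g,\be)$ to a large sphere, and gives nothing here because the target is 2-dimensional. We use another surface, which depends on $\be$. Fix constants $1\ll b\ll a$. Let $\Si$ be the frontier of the set of points, in the ball of radius $aR$, at which $\be$ is within $bR$ of its value at the center. Inside the ball, $\be$ takes a discrete set of values on $\Si$. On the bounding sphere, $\be$ varies too little to account for distances in $\hyp^3$. On both parts, therefore, $g$ alone has fibers with visually small components. This is impossible for a surface separating the center from infinity.

For a regular map $(\be,f'):\hyp^2\to T_3\times W$ we count instead. There are long quasi-geodesics along which $\be$ stays bounded, and a new one branches off from each of them at bounded intervals. Turning $j$ times in $Jj$ steps, we reach $J^j$ separated points. Their images under $\be$ lie in a ball of radius $O(j)$, with a constant independent of $J$. For large $J$ this forces $W$ to grow exponentially. The idea of studying the growth of iterated neighborhoods of the pieces of a covering comes from \cite{HMT}. The main difficulty in general is to make the branching take place inside a single fiber of the partition of $X$.

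\section{Partitions, cones and degree}\label{Sect:cone}

Here we fix the terminology and collect the tools common to both proofs.

\subsection{Preliminaries}

Spaces are nonempty, and products carry the sum metric. A map $f$ is {\it coarsely Lipschitz} if $\dist(f(x),f(x'))\le L(1+\dist(x,x'))$ for some $L$.

A set is {\it $(N,\de)$-small} if it is a union of at most $N$ sets of diameter $\le\de$. A 1-Lipschitz function maps such a set to a set of outer measure $\le N\de$. Applying this to distance functions, we see that a connected $(N,\de)$-small set has diameter $\le N\de$. Likewise, an $(N,\de)$-small chain of points with steps $\le\ep$ has diameter $\le N(\de+\ep)$.

A nondecreasing function $v$ with finite values is {\it subexponential} if $\ln v(R)=o(R)$. A {\it partition} of $X$ is a continuous map $g_X:X\to P$ to a Hausdorff space. Its {\it rank} is the supremum of $\dim g_X(K)$ over compact $K\sub X$. The partition is {\it subexponential} if there are $x_0$, $\de$ and a subexponential $v$ such that every fiber meets the ball of radius $R$ about $x_0$ in a $(v(R),\de)$-small set. It is {\it uniformly subexponential} if the same $v$ and $\de$ work for all $x_0$.

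The corank of $X$ is the supremum, over all $X'$ quasi-isometric to $X$, of the least rank of a subexponential partition of $X'$. The growth condition in \cite{BS1} is phrased by means of nets and implies ours, so Theorem~\ref{Thm:main} also holds for the corank as defined there.

A space $W$ has {\it (uniformly) subexponential growth} if the constant map is a (uniformly) subexponential partition. A space $B$ has {\it at most exponential growth} if for some $b>1$ every set of diameter $\le r$ is $(b^{r+1},b)$-small. Finally, $\asdim B\le m$ means that for every $r$ there is a uniformly bounded covering of $B$ by $m+1$ families, in each of which distinct members are at distance $\ge r$.

\begin{Lem}\label{Lem:cont}
Every coarsely Lipschitz map $f$ from a metric space to a QPC space $X$ is at bounded distance from a continuous map.
\end{Lem}

\begin{proof}
Embed $X$ isometrically in a normed space. Take a locally finite partition of unity $\{\theta_i\}$ on the source, subordinate to unit balls with centers $x_i$. The continuous map $\tilde f=\sum\theta_if(x_i)$ is at bounded distance from $f$. Its image therefore admits a map to $X$ that moves points by a bounded amount. This map is a quasi-isometric embedding, so it can be made continuous by a bounded perturbation. Compose it with $\tilde f$.
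\end{proof}

The next lemma is standard in dimension theory.

\begin{Lem}\label{Lem:light}
Let $\xi:\Si\to Q$ be a continuous map of compact metric spaces with $\dim Q\le d$, and let $u$ be a continuous map from $\Si$ to a metric space. Assume that $\diam u(E)<\ep$ for every component $E$ of every fiber of $\xi$. Then $\Si$ has a finite open covering of multiplicity $\le d+1$ by sets whose $u$-images have diameter $<\ep$. If $u$ takes values in $\R^n$ with $n>d$, then $u$ is $2\ep$-close to a continuous map without zeros.
\end{Lem}

\begin{proof}
A component of a compact fiber is the intersection of its open-closed neighborhoods in that fiber. Hence each fiber is covered by finitely many disjoint open subsets of $\Si$ whose $u$-images have diameter $<\ep$. These sets cover $\xi^{-1}(O)$ for some neighborhood $O$ of the corresponding point of $Q$. Refine the covering $\{O\}$ to a finite open one of multiplicity $\le d+1$, and cut the preimage of each member by the corresponding disjoint sets. This proves the first claim.

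For the second, take a subordinate partition of unity $\{\theta_i\}$ and a point $x_i$ in each member. The map $\sum\theta_iu(x_i)$ is $\ep$-close to $u$, and its image lies in finitely many proper affine subspaces. A small translation moves it off $0$.
\end{proof}

\subsection{The cone over the boundary}\label{Sub:cone}

Let $Y$ be a proper geodesic hyperbolic space with $Z=\di Y\ne\emptyset$. Give the compact space $Z$ a visual metric $|zz'|\asymp e^{-\ep_0(z|z')}$ of diameter $\le1$. Following \cite{BoS}, we consider the cone $C=Z\times[0,\infty)$ with the metric
$$\rho\bigl((z,t),(z',t')\bigr)=|t-t'|+2\ln\bigl(1+e^{\min\{t,t'\}}|zz'|\bigr),$$
which induces the product topology. Up to a bounded error, $\rho$ equals $t+t'-2\min\{t,t',-\ln|zz'|\}$. So if $\gamma_z$ is a geodesic ray from the base point to $z$, then $(z,t)\mapsto\gamma_z(t/\ep_0)$ is a quasi-isometric embedding $C\to Y$.

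We call $t$ the {\it level} of $(z,t)$. We put $C(R)=Z\times[0,R]$, a compact set of diameter $\le2R+2$. For $E\sub C$ we write $E_t=\{z:(z,t)\in E\}$, and for a map $w$ on $E$ we write $w_t=w(\cdot,t)$. The {\it shadow} of $E$ is its image under the projection $\pr:C\to Z$. From the formula for $\rho$,
\begin{equation}\label{eq:shadow}
\text{an $(N,\de)$-small set at levels $\ge t$ has an $(N,e^{\de-t})$-small shadow.}
\end{equation}

Both proofs work with the following data, where $k\ge0$ and $m\ge1$. We put $n=k+m$.

\begin{itemize}
\item[(a)] A continuous map $g$ from $C$ to a Hausdorff space, with $\dim g(C(R))\le k$ for all $R$.
\item[(b)] A map $\be$ from $C$ to a metric space, with $\dist(\be(x),\be(x'))\le L(1+\rho(x,x'))$.
\item[(c)] Families $\cH_0,\dots,\cH_m$ of open subsets of $C$ and a constant $D$. Distinct members of one family are at distance $\ge1$. Every open unit ball lies in a member of some family. Every member $H$ satisfies $\diam\be(H)\le D$.
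\end{itemize}

A coarsely Lipschitz map $(f,\be,f'):C\to X\times B\times W$ provides such data if $X$ is QPC with a partition $g_X$ of rank $\le k$ and $\asdim B\le m$. Indeed, we make $f$ continuous by Lemma~\ref{Lem:cont} and put $g=g_X\circ f$. For (c), we take a uniformly bounded covering of $B$ by $m+1$ families that are $5L$-separated, pull it back by $\be$, and pass to open 1-neighborhoods.

Let $\De^m\sub\R^m$ be a simplex with nonempty interior. The functions $\min\{1,\dist(\cdot,C\sm\bigcup\cH_j)\}$ have sum $\ge1$. Dividing by this sum, we obtain the barycentric coordinates $\psi^j$ of a Lipschitz map
$$\psi:C\to\De^m,\qquad\{\psi^j>0\}=\textstyle\bigcup\cH_j.$$

The following is essentially the argument of \cite{BS1}. Our task will be to exclude equality.

\begin{Lem}\label{Lem:weak}
Assume that for some $\de$ and some subexponential $v$ all the sets $g^{-1}(p)\cap H\cap C(R)$, $H\in\bigcup_j\cH_j$, are $(v(R),\de)$-small. Then $\dim Z\le n$.
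\end{Lem}

\begin{proof}
Consider $(g_R,\psi_R):Z\to g(C(R))\times\De^m$. The target is compact metrizable of dimension $\le n$. A component of a fiber lies in $(g^{-1}(p)\cap H)_R$ for a single $H$. By \eqref{eq:shadow} its diameter is at most $v(R)e^{\de-R}$, which tends to $0$. Apply Lemma~\ref{Lem:light} with the identity map as $u$.
\end{proof}

\subsection{Degree}

We use integral Alexander--Spanier cohomology \cite{Sp}. Fix an open set $U\sub Z$. Let $V\sub U$ be open and let $w:V\to\R^n$ be continuous with compact zero set $F$. We define $\deg(w,V)\in H^n_c(U)$ as the image of the generator under
$$H^n(\R^n,\R^n\sm0)\xrightarrow{\,w^*\,}H^n(V,V\sm F)\cong H^n(U,U\sm F)\to H^n_c(U).$$
This standard construction has the usual properties of the Brouwer degree.

\begin{itemize}
\item[(D1)] If finitely many disjoint open sets $V_i\sub V$ cover $F$, then $\deg(w,V)=\sum_i\deg(w,V_i)$. In particular, the degree vanishes if $F=\emptyset$.
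\item[(D2)] If $O$ is open in $U\times[t,t']$ and $w:O\to\R^n$ is continuous with compact zero set, then $\deg(w_t,O_t)=\deg(w_{t'},O_{t'})$.
\item[(D3)] Let $A$ map an open ball about $y\in\R^n$ diffeomorphically onto a neighborhood of $A(y)=0$. If $w$ takes values in this ball and $w^{-1}(y)$ is compact, then $\deg(A\circ w,V)=\pm\deg(w-y,V)$.
\end{itemize}

Property (D1) is excision, and (D3) holds because $A$ acts by $\pm1$ on local cohomology. In (D2) the zero set lies in $F'\times[t,t']$ for a compact $F'\sub U$, and the two degrees come from restricting one class in $H^n((U,U\sm F')\times[t,t'])$ to the two ends.

\begin{Lem}\label{Lem:essential}
If $\dim Z=n\ge1$, then there is a continuous $u:Z\to\R^n$ such that $\deg(u,U)\ne0$ for $U=\{|u|<1\}$.
\end{Lem}

\begin{proof}
Since $\dim Z\ge n$, some map from a closed subset of $Z$ to $S^{n-1}$ does not extend to $Z$ \cite[Ch.~VI]{HW}. Extend it to a map $u$ from $Z$ to the closed unit ball. Then $u:Z\sm U\to S^{n-1}$ does not extend to $Z$ either. Since $\dim Z\le n$, Hopf's extension theorem \cite[Ch.~VIII]{HW} says that the obstruction in $H^n(Z,Z\sm U)=H^n_c(U)$ is nonzero. This obstruction is $\pm\deg(u,U)$.
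\end{proof}

\section{Hyperbolic rank of a product}

Here we prove Theorem~\ref{Thm:main} and Corollary~\ref{Cor:value}. We may assume that $k=\corank X$ and $m=\asdim B$ are finite, and that $X$ itself is QPC with a subexponential partition of rank $\le k$. A quasi-isometric embedding of $Y$ into the product gives a quasi-isometric embedding $(f,\be,f')$ of $C$, and hence data (a)--(c).

The images $f(C(R))$ and $f'(C(R))$ lie in balls of radius $O(R+1)$ about fixed base points. So there is a subexponential $v$ such that each set $g^{-1}(p)\cap C(R)$ is a union of $v(R)$ sets whose images under $(f,f')$ have uniformly bounded diameter. The embedding is quasi-isometric, so after enlarging $L$ we have
\begin{equation}\label{eq:qi}
\begin{gathered}
\text{if $E\sub g^{-1}(p)\cap C(R)$ and $\diam\be(E)\le r$,}\\
\text{then $E$ is $(v(R),L(1+r))$-small.}
\end{gathered}
\end{equation}
Put $\de=L(1+D)$. By Lemma~\ref{Lem:weak}, $\dim Z\le n$. Suppose that $\dim Z=n$, and take $u$ and $U$ from Lemma~\ref{Lem:essential}.

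In outline, we construct a compact set $\Si$ that separates the level $0$ from a high level and avoids $\cH_0$ except at the top. This saves one dimension: $\Si$ maps to an $(n-1)$-dimensional space, and the components of the fibers have small shadows. So $u\circ\pr$ can be pushed off zero on $\Si$, which kills its degree. We carry this out in four steps.

\medskip
(1) {\it The separating set.} Let $R\ge1$, and let $\Om'$ be the union of $Z\times[0,R)$ and all members of $\cH_0$ that meet $C(R)$. By (b) and (c), $\diam\be(\ov{\Om'})\le bR$ for a constant $b$ independent of $R$. Put
$$a=L(1+b)+2,\qquad\Om=\Om'\cap\bigl(Z\times[0,aR)\bigr),\qquad\Si=\ov\Om\sm\Om.$$
The set $\Om$ is open, and $\Si$ is compact and lies at levels between $R$ and $aR$.

A point of $\Si$ of level $<aR$ lies in no $H\in\cH_0$. Indeed, if $H$ meets $C(R)$, such a point would belong to $\Om$. Otherwise $H$ is an open set disjoint from $\Om$.

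\medskip
(2) {\it The map.} Let $\Theta$ be the set of points of $\Si$ of level $>aR-1$. By (1), $\Si$ is covered by the $m$ relatively open sets
$$O_1=\Theta\cup\bigl(\Si\cap\textstyle\bigcup\cH_1\bigr),\qquad O_j=\Si\cap\bigcup\cH_j\quad(2\le j\le m).$$
A subordinate partition of unity gives a map $\theta:\Si\to\De^{m-1}$. The target of
$$(g,\theta):\Si\to g(C(aR))\times\De^{m-1}$$
has dimension $\le n-1$, and each fiber lies in some $g^{-1}(p)\cap O_j$.

\medskip
(3) {\it Components of the fibers.} Let $E\sub g^{-1}(p)\cap O_j$ be such a component. Every component of $E\sm\Theta$ lies in a single member of $\cH_j$. By \eqref{eq:qi} and \eqref{eq:shadow}, its shadow has diameter at most
$$\ep_R=v(aR)e^{\de-R}.$$
If $E$ misses $\Theta$, this bounds the shadow of $E$.

Suppose that $E$ meets $\Theta$. By \eqref{eq:qi}, the set $E\cap\ov\Theta$ is $(v(aR),L(1+bR))$-small. It lies at levels $\ge aR-1$, and $L(1+bR)-aR+1\le-R$. So its shadow is $(v(aR),e^{-R})$-small. Since $E$ is a continuum, every component of $E\sm\Theta$ meets $\ov\Theta$, by the boundary bumping lemma. Hence the shadow of $E$ is $(v(aR),e^{-R}+2\ep_R)$-small. Being connected, it has diameter at most $v(aR)(e^{-R}+2\ep_R)$.

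Both bounds tend to $0$ as $R\to\infty$, because $v$ is subexponential.

\medskip
(4) {\it The contradiction.} For large $R$, step (3) and Lemma~\ref{Lem:light} give a map $\Si\to\R^n\sm0$ within $1/2$ of $u\circ\pr$. By Tietze's theorem it extends to a map $w:C(aR)\to\R^n$ with $|w-u\circ\pr|\le1/2$ and $w_0=u$. All zeros of $w$ lie in $U\times[0,aR]$. Those in $\Om$ form a compact set, because there are none on $\Si$. Apply (D2) to $O=\Om\cap(U\times[0,aR])$. Since $O_0=U$ and $O_{aR}=\emptyset$, we get $\deg(u,U)=0$, a contradiction. This proves Theorem~\ref{Thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{Cor:value}]
The space $S$ is QPC, and the Iwasawa decomposition gives a partition of $S$ of rank $c(S)$ whose fibers are flats \cite[sect.~2]{BS1}. This partition is uniformly subexponential, and $\corank S\le c(S)$. The building $B$ has Nagata dimension $r$ \cite{LS} and contains $\R^r$, so $\asdim B=r$. Theorem~\ref{Thm:main} gives the upper bound.

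The lower bound combines known embeddings. There are quasi-isometric embeddings $\hyp^r\to T_3^r$ \cite{BDS} and $T_3^r\to B$ \cite{BN}. If $S$ is not a point, it contains a quasi-isometric copy of a Hadamard manifold $Y_1$ of pinched negative curvature and dimension $c(S)+1$ \cite{Le}. This settles the cases where $S$ is a point or $r=1$. Otherwise we use that the hyperbolic rank, in its $\CAT(-1)$ version, is superadditive on products of such manifolds \cite{FS}. Thus $\hyprank(Y_1\times\hyp^r)\ge c(S)+r-1$.
\end{proof}

\section{Regular maps}\label{Sect:regular}

Here we prove Theorems~\ref{Thm:regular} and~\ref{Thm:poly} and Corollary~\ref{Cor:regular}. All three rest on one counting statement.

Fix data (a)--(c) and a constant $\de>0$. Let $N(r,s)$ be the least $N$ with the following property: every set $E$ in the open 1-neighborhood of a fiber of $g$, with $\diam\be(E)\le r$ and $\diam E\le s$, is $(N,\de)$-small.

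\begin{Pro}\label{Pro:count}
Assume that $N(r,\cdot)$ is subexponential for every $r$, and that $\dim Z\ge k+m$. Then there is a constant $c$ such that
$$N(cj,cJj)\ge J^j\qquad\text{for all integers }J,j\ge1.$$
\end{Pro}

By Lemma~\ref{Lem:weak} we have $\dim Z=n$. Fix $u$ and $U$ from Lemma~\ref{Lem:essential}.

The plan is as follows. At each level we split the degree of $u$ into contributions of small sets, called nodes. We then show that a node with nonzero contribution has two such descendants, a fixed number of levels higher. They are well separated and lie near the same fiber of $g$, and for one of them $\be$ has not moved. Iterating gives a binary tree of nodes, in which we count the paths with few turns.

\subsection{Constants}

Choose $c_0$ with $N(D,s)\le c_0e^{s/16}$ for all $s\ge0$. Take $\eta\ge4$ so large that, with $K=\eta^2$,
\begin{equation}\label{eq:eta}
c_0(5K)^{1/8}(e^\de+\eta)<K,\qquad\sum_{i\ge0}c_0(4Ke^{i+2})^{1/8}e^{\de-i}\le\eta/4.
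\end{equation}
Put $M=4\eta+e^\de$.

Since $m\ge1$, we can choose $o\in\De^k$, $q_1,q_2\in\De^m$ and $\ep>0$ such that $|q_1-q_2|\ge10\ep$ and the closed $3\ep$-balls about these three points lie in the interiors of the simplices. (The simplex $\De^0=\R^0$ is its own interior.)

The map $\psi$ is Lipschitz and $\rho((z,s),(z',s))\le2e^s|zz'|$. So there is $\la\ge1$ such that, whenever $t\ge\la$ and $|zz'|\le(M+2K)e^{-t}$,
\begin{equation}\label{eq:lag}
\rho\bigl((z,t-\la),(z',t-\la)\bigr)<1,\qquad|\psi_{t-\la}(z)-\psi_{t-\la}(z')|\le\ep.
\end{equation}
By subexponentiality there is $\ell\ge\la$ with
\begin{equation}\label{eq:ell}
N\bigl(D+2L(1+\la),\,2\ell+2\ln4K\bigr)\,(e^\de+2K)\,e^{-\ell}\le\eta/4.
\end{equation}
Finally, choose $t_0\ge0$ such that $|u(z)-u(z')|\le1/10$ whenever $|zz'|\le3Ke^{-t_0}$.

Only now do we fix $J$ and $j$, and put $R=t_0+Jj\ell$. None of the constants above depends on $R$. The rest of the proof takes place in $C(R)$.

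\subsection{Nodes and their flux}

By compactness, every $p\in g(C(R))$ has a neighborhood whose preimage in $C(R)$ lies in the open 1-neighborhood of $g^{-1}(p)$. Since $\dim g(C(R))\le k$, these neighborhoods admit a finite open refinement that consists of $k+1$ families of disjoint sets. Let $\cG_0,\dots,\cG_k$ be the pulled back families in $C(R)$. Choose a continuous $\phi:C(R)\to\De^k$ whose barycentric coordinates satisfy $\{\phi^i>0\}=\bigcup\cG_i$. Put
$$\Phi=(\phi,\psi):C(R)\to\De=\De^k\times\De^m\sub\R^n.$$

The letter $\si$ will always denote an intersection $G_0\cap\dots\cap G_k$ with $G_i\in\cG_i$. The letter $\tau$ will denote an intersection $H_0\cap\dots\cap H_m\cap C(R)$ with $H_h\in\cH_h$. There are finitely many nonempty sets of either kind. The sets $\si$ form an open partition of $\phi^{-1}(\Int\De^k)$. The sets $\tau$ form an open partition of $\psi^{-1}(\Int\De^m)\cap C(R)$, and distinct ones are at distance $\ge1$. It follows that
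\begin{equation}\label{eq:compact}
\begin{gathered}
\text{$\si\cap\phi^{-1}(F)$ and $\tau\cap\psi^{-1}(F')$ are compact}\\
\text{for compact $F\sub\Int\De^k$ and $F'\sub\Int\De^m$.}
\end{gathered}
\end{equation}

Let $E\sub C(R)$ be open and $t\le R$. The {\it clusters} of $E_t$ are the classes of points that can be joined by chains in $E_t$ with steps $<\eta e^{-t}$. They are open, and distinct ones are at distance $\ge\eta e^{-t}$. In particular there are finitely many.

If $G\in\cG_i$ and $H\in\cH_h$, then {\it every cluster of $(G\cap H)_t$ has diameter at most $Ke^{-t}$}. Otherwise some chain in it has diameter in $(Ke^{-t},4Ke^{-t}]$. Placed at level $t$, this chain has $\rho$-diameter $\le2\ln5K$. By \eqref{eq:shadow} it is $(c_0(5K)^{1/8},e^{\de-t})$-small in $Z$. So its diameter is less than $Ke^{-t}$ by \eqref{eq:eta}, a contradiction.

A {\it node} of level $t$ and type $(\si,\tau)$ is a cluster of $(\si\cap\tau)_t$. The nodes of level $t$ have diameter $\le Ke^{-t}$ and form a finite open partition of $\Phi_t^{-1}(\Int\De)$. For a node $\al\sub U$ of level $t$ we put
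$$\fl\al=\deg(\Phi_t-y,\al),\qquad y\in\Int\De.$$
The zero set is compact, and by (D2) the result does not depend on $y$. A node is {\it active} if it lies in $U$ and has nonzero flux.

\begin{Lem}\label{Lem:split}
Let $t\le R$ and $\gamma>0$. Let $w=(w',w''):Z\to\R^{n-d}\times\R^d$ be continuous, where $w'$ is an affine function of $\Phi_t$, and $|w''(z)-w''(z')|\le\gamma$ whenever $|zz'|\le Ke^{-t}$. Let $V\sub U$ be open. Assume that $Q=\{z\in V:|w(z)|\le2\gamma\}$ is compact, and that every node of level $t$ meeting $Q$ lies in $V$. If $\deg(w,V)\ne0$, then some active node of level $t$ meets $Q$.
\end{Lem}

\begin{proof}
Mark a point in each cluster of each $(G\cap H)_t$, where $G\in\cG_i$ and $H\in\cH_h$. If $\phi^i_t(z)\psi^h_t(z)>0$, then $z$ lies in exactly one cluster for this pair $(i,h)$. Let $\pi_{ih}(z)$ be its marked point. Define
$$\hat w(z)=\Bigl(w'(z),\ \sum_{i,h}\phi^i_t(z)\,\psi^h_t(z)\,w''(\pi_{ih}(z))\Bigr),$$
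omitting the terms with zero coefficient. The map $\hat w$ is continuous, and $|\hat w-w|\le\gamma$.

There are finitely many marked points. So there is a finite set $\cA$ of polynomial maps $\R^n\to\R^n$ such that for every $z$ we have $\hat w(z)=A(\Phi_t(z))$ with some $A\in\cA$. All $\pi_{ih}$ are constant on a node, so a single $A$ serves on each node.

By Sard's theorem there is $y$ with $|y|<\gamma$ that is a regular value of every $A\in\cA$ and lies in no $A(\partial\De)$. The linear homotopy from $w$ to $\hat w-y$ has all its zeros in $V$ inside $Q$. Hence $\deg(\hat w-y,V)\ne0$.

Each zero of $\hat w-y$ in $V$ lies in a node. This node meets $Q$ and so is contained in $V$. By (D1), $\deg(\hat w-y,\al)\ne0$ for some node $\al$ meeting $Q$. On $\al$ we have $\hat w=A\circ\Phi_t$, and $A^{-1}(y)\cap\De$ is a finite set of regular points in $\Int\De$. By (D1) and (D3), $\deg(\hat w-y,\al)$ is an integer multiple of $\fl\al$. Thus $\al$ is active.
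\end{proof}

\subsection{Branching}

\begin{Lem}\label{Lem:branch}
Let $\al$ be an active node of level $t$ and type $(\si,\tau)$, and let $t'=t+\ell\le R$. Assume that the open $\eta e^{-t}$-neighborhood $V_0$ of $\al$ lies in $U$. Then $V_0$ contains two active nodes $\al'$, $\al''$ of level $t'$ with
$$\dist(\al',\al'')\ge Me^{-t'}.$$
The type of $\al'$ is $(\si,\tau)$, and the type of $\al''$ is $(\si,\tau'')$ for some $\tau''$.
\end{Lem}

\begin{proof}
(1) {\it Choice of a cut.} Consider
\begin{align*}
E'&=\{z\in V_0:\ (z,s)\in\si\cap\tau\text{ for some }s\in[t,t']\},\\
E''&=\{z\in V_0:\ (z,t')\in\si,\text{ and }(z,s)\in\tau\text{ for some }s\in[t'-\la,t']\}.
\end{align*}
Let $\chi=\dist(\cdot,\al)$ on $Z$.

Since $\diam V_0\le3Ke^{-t}$, the set $V_0\times[t+i,t+i+1]$ has $\rho$-diameter at most $2\ln(4Ke^{i+2})$. Its intersection with $\si\cap\tau$ is therefore $(c_0(4Ke^{i+2})^{1/8},\de)$-small. Summing over $i\ge0$ and using \eqref{eq:shadow} and \eqref{eq:eta}, we find that $\chi(E')$ has outer measure $\le\eta e^{-t}/4$.

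The set $E''\times\{t'\}$ lies in $\si$ and has $\rho$-diameter at most $2\ell+2\ln4K$. Each of its points is within $\la$ of $\tau$, so its $\be$-image has diameter at most $D+2L(1+\la)$. By \eqref{eq:shadow} and \eqref{eq:ell}, the closed $Ke^{-t'}$-neighborhood of $\chi(E'')$ has measure $\le\eta e^{-t}/4$.

Choose $a\in(0,\eta e^{-t})$ outside $\chi(E')$ and outside this neighborhood. Put $V_1=\{\chi<a\}$. Then
\begin{itemize}
\item[(i)] the frontier of $V_1$ lies in $V_0$ and misses $E'\cup E''$;
\item[(ii)] every node of level $t'$ that meets $V_1\cap E''$ lies in $V_1$;
\item[(iii)] $V_1\cap(\si\cap\tau)_t=\al$.
\end{itemize}

\smallskip
(2) {\it The first node.} Let $q\in\Int\De^m$, and consider $\Phi-(o,q)$ on $\si\cap\tau\cap(V_1\times[t,t'])$. By (i), replacing $V_1$ by its closure adds no zeros. So the zero set is compact, by \eqref{eq:compact}. From (iii) and (D2),
\begin{equation}\label{eq:transport}
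\fl\al=\deg\bigl(\Phi_{t'}-(o,q),\ V_1\cap\si_{t'}\cap\tau_{t'}\bigr).
\end{equation}
The domain on the right lies in $E''$. By (ii) it is a union of nodes of type $(\si,\tau)$. By (D1) one of them is active. Call it $\al'$, and fix $z'\in\al'$.

\smallskip
(3) {\it The second node.} We replace $\psi_{t'}$ by the more slowly varying map $\psi_{t'-\la}$, and choose $q$ so that the new zeros avoid $\al'$. Take $q\in\{q_1,q_2\}$ with
$$|\psi_{t'-\la}(z')-q|\ge5\ep.$$
Consider the map $(z,s)\mapsto(\phi_{t'}(z)-o,\ \psi_s(z)-q)$ on
$$\{(z,s)\in V_1\times[t'-\la,t']:\ (z,t')\in\si,\ (z,s)\in\tau\}.$$
Its zero set is compact, again by (i) and \eqref{eq:compact}. So (D2) and \eqref{eq:transport} give $\deg(w,V)=\fl\al\ne0$, where
$$w=(\phi_{t'}-o,\ \psi_{t'-\la}-q),\qquad V=V_1\cap\si_{t'}\cap\tau_{t'-\la}\sub E''.$$

We check the hypotheses of Lemma~\ref{Lem:split} at level $t'$, with $d=m$ and $\gamma=\ep$. The condition on the second component of $w$ follows from \eqref{eq:lag}. The set $Q=\{z\in V:|w(z)|\le2\ep\}$ is compact by (i) and \eqref{eq:compact}.

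Let $\nu$ be a node of level $t'$ meeting $Q$. It meets $\si_{t'}$, so its type is $(\si,\tau'')$ for some $\tau''$, and $\nu\sub\si_{t'}$. By (ii), $\nu\sub V_1$. By \eqref{eq:lag}, $\psi_{t'-\la}(\nu)$ lies within $3\ep$ of $q$, hence in $\Int\De^m$. Also by \eqref{eq:lag}, any two points of $\nu\times\{t'-\la\}$ are at distance $<1$. This set meets $\tau$, so it lies in $\tau$. Thus $\nu\sub V$.

Lemma~\ref{Lem:split} now gives an active node $\al''\sub V_1$ of type $(\si,\tau'')$ that contains a point $z''\in Q$. We have $|\psi_{t'-\la}(z')-\psi_{t'-\la}(z'')|\ge3\ep$. By \eqref{eq:lag}, $|z'z''|>(M+2K)e^{-t'}$. Both nodes have diameter $\le Ke^{-t'}$, so $\dist(\al',\al'')\ge Me^{-t'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:count}]
Apply Lemma~\ref{Lem:split} at level $t_0$ with $w=u$, $d=n$, $V=U$ and $\gamma=1/10$. The hypotheses hold by the choice of $t_0$. We obtain an active node $\al_0$, of type $(\si,\tau_0)$ say, that meets $\{|u|\le1/5\}$. Its $2\eta e^{-t_0}$-neighborhood lies in $U$.

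Apply Lemma~\ref{Lem:branch} repeatedly. We call $\al'$ the {\it straight} child of $\al$ and $\al''$ the {\it turning} child. Since $\sum_{i\ge0}e^{-i\ell}<2$, all descendants of a node of level $t$ lie in its $2\eta e^{-t}$-neighborhood, and so do the sets $V_0$ attached to them. Hence the construction stays in $U$ and continues for $Jj$ generations. Every node obtained has the same $\si$.

For each node $\al$, of level $t$, choose a point $x_\al\in\al\times\{t\}$. Two distinct nodes of the last generation descend from the two children, of level $t'\le R$, of some node. Their distance in $Z$ is at least $(M-4\eta)e^{-t'}\ge e^{\de-R}$. So the corresponding points $x_\al$ are at $\rho$-distance $>\de$.

Divide the $Jj$ steps into $j$ blocks of length $J$, and consider the paths that turn exactly once in each block. Their endpoints give a set $E\sub\si$ of $J^j$ points at mutual distance $>\de$.

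The points of a parent and a child are at distance at most $\ell'=\ell+2\ln(1+2K)$. Hence $\diam E\le2Jj\ell'$. Along a run of straight steps all points lie in one $\tau$, so $\be$ changes by at most $D$ over the whole run. At a turn it changes by at most $L(1+\ell')$. Therefore
$$\diam\be(E)\le2\bigl((j+1)D+jL(1+\ell')\bigr).$$
Since $\si$ lies in the open 1-neighborhood of a fiber of $g$, the claim holds with $c=\max\{2\ell',\,4D+2L(1+\ell')\}$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{Thm:regular}]
Composing with $C\to Y$, we get a regular map $(f,\be,f')$ from $C$ to $X\times B\times W$. It remains regular when $f$ is made continuous, and it provides data (a)--(c).

Let $E$ lie in the 1-neighborhood of a fiber of $g$, with $\diam E\le s$ and $\diam\be(E)\le r$. Then $f(E)$ lies in a bounded neighborhood of a fiber of $g_X$, and $f(E)$, $f'(E)$ have diameter $O(s+1)$. By uniformity, $(f,f')(E)$ is $(v(s),\de_0)$-small, where the subexponential function $v$ and the constant $\de_0$ do not depend on $E$. Also $\be(E)$ is $(b^{r+1},b)$-small.

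Let $\kappa$ be the regularity constant for sets of diameter $\le\de_0+b$. With $\de=\kappa$ we obtain
$$N(r,s)\le\kappa\,b^{r+1}v(s).$$
If $\dim\di Y\ge k+m$, then Proposition~\ref{Pro:count} gives $J^j\le\kappa\,b^{cj+1}v(cJj)$ for all $J$ and $j$. Fix $J$, take $j$-th roots and let $j\to\infty$. This gives $J\le b^c$ for every $J$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:regular}]
We use the uniformly subexponential partitions of symmetric spaces from the proof of Corollary~\ref{Cor:value}.

(1) Necessity is Theorem~\ref{Thm:regular} with $k=\sum(n_i-1)$ and $m=r$. For sufficiency put $n=r+\sum(n_i-1)$. By \cite{BF}, $\hyp^n$ embeds quasi-isometrically into $\hyp^{n_1}\times\dots\times\hyp^{n_s}\times\hyp^r$, and by \cite{BDS}, $\hyp^r$ embeds quasi-isometrically into $T_3^r$.

(2) Multiply the given map by the identity of $T_3$. By Corollary~\ref{Cor:value}, $S\times B\times T_3$ contains a quasi-isometric copy of a hyperbolic space $Y$ with $\dim\di Y=c(S)+r$. Theorem~\ref{Thm:regular}, with $m=r'+1$, gives $c(S)+r\le c(S')+r'$.

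Now let $r=0<r'$. If $S$ is a point, the strict inequality is trivial. Otherwise $S$ itself contains such a $Y$ with $\dim\di Y=c(S)$, and Theorem~\ref{Thm:regular} gives $c(S)\le c(S')+r'-1$.
\end{proof}

We recall the definition from \cite{HMT}. For a member $A$ of a covering, let $A^0_s=A$, and let $A^{i+1}_s$ be the union of all members that meet the closed $s$-neighborhood of $A^i_s$. A graph $Y$ of bounded degree has $\uasdim Y\le m$ if for every $r_0$ its vertex set has a covering by $m+1$ families, each $r_0$-separated, with the following property. For all $i$ and $s$ there is a constant $\kappa$ such that balls of radius $R$ in the sets $A^i_s$ contain at most $\kappa(1+R)^d$ points. One always has $\uasdim\le\asdim$.

\begin{proof}[Proof of Theorem~\ref{Thm:poly}]
Put $m=\dim\di Y$, which is finite because the degree is bounded, and suppose that $\uasdim Y\le m$. Let $\iota$ be a quasi-isometric embedding of $C$ into the vertex set of $Y$. Take a covering as above, with $r_0$ large compared with the constants of $\iota$.

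Let $B$ be the graph whose vertices are the members of the covering, two of them being adjacent if their distance is at most $1$. Let $\be(x)$ be a member that contains $\iota(x)$. Then $\be$ satisfies (b). The 1-neighborhoods of the $\iota$-preimages of the members satisfy (c). Take $g$ constant and $k=0$, and let $\de>0$ bound the diameters of the fibers of $\iota$.

If $\diam\be(E)\le r$, then $\iota(E)$ lies in some $A_1^{\lceil r\rceil}$. Hence $N(r,s)\le\kappa(r)(1+s)^d$. Proposition~\ref{Pro:count}, with a fixed integer $j>d$, gives
$$J^j\le\kappa(cj)(1+cJj)^d,$$
which fails for large $J$. This proves the first claim.

A rank one symmetric space $S$ is quasi-isometric to a hyperbolic graph of bounded degree, and $\asdim S=\dim\di S+1$, see \cite{BL}. The second claim follows.
\end{proof}

\end{document}
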